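\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[]{Classifying the congruences for MacMahon's sums of divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $MO(t,n)$ be MacMahon's generalized sum of divisors. We determine all $t$, all primes $p$ and all residues $b$ for which $p$ divides every $MO(t,pn+b)$. In particular $p\leq17$. The list includes
$$MO(5,11n+7)\equiv0\pmod{11},\qquad MO(17s+7,17n+9)\equiv0\pmod{17}.$$
The companion function $M(t,n)$ of Amdeberhan, Andrews and Tauraso has such congruences for every odd prime. We give a criterion for them by Legendre symbols, and prove it necessary outside an explicit finite set of pairs $(p,t)$.
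\end{abstract}

\maketitle

\section{Introduction}

\noindent
A century ago, P. A. MacMahon \cite{Mac} made the generating function for the sum of divisors the first member of the sequence
$$U_t(q)=\sum_{n\geq0}MO(t,n)q^n:=\sum_{1\leq k_1<\cdots<k_t}\frac{q^{k_1+\cdots+k_t}}{(1-q^{k_1})^2\cdots(1-q^{k_t})^2}.$$
Andrews and Rose \cite{AR} showed that these series are sums of quasi-modular forms. Amdeberhan, Andrews and Tauraso \cite{AAT} then introduced
$$V_t(q)=\sum_{n\geq0}M(t,n)q^n:=\sum_{1\leq k_1\leq\cdots\leq k_t}\frac{q^{k_1+\cdots+k_t}}{(1-q^{k_1})^2\cdots(1-q^{k_t})^2},$$
and found that both sequences obey congruences in the style of Ramanujan. Their Theorem 8.1 gives families for $M(t,n)$ modulo $3$, $5$ and $7$. They also proved five congruences for $MO(t,n)$ and conjectured that $11\mid MO(10,11n+7)$.

\smallskip\noindent
Amdeberhan, Ono and Singh \cite{AOS} proved the conjecture, placed it in an infinite family, and found families modulo $3$ and $17$. They reported that congruences of this shape appear to be rare. Related series are treated in \cite{AAT2,BCIP,MS,ST}.

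\smallskip\noindent
Our main result (cf. Theorem \ref{main}) is the complete list. For $t\geq1$ and a prime $p$, we have $p\mid MO(t,pn+b)$ for all $n\geq0$ exactly in the following cases:
\begin{equation}\label{list}
\begin{array}{c|l|l|l}
p&t&b \bmod p&\text{earlier work}\\ \hline
3&\text{any }t&2&\text{see \cite{AAT2,AOS,ST}}\\
3&t\not\equiv1\pmod 3&1&\text{see \cite{AAT2,AOS,ST}}\\
5&t=2&1,\ 2&\text{\cite{AAT}}\\
7&t=3&3,\ 5&\text{\cite{AAT}}\\
11&t\equiv4\pmod{11}&6&t=4\text{ in \cite{AAT}}\\
11&t=5&7&\\
11&t\equiv10\pmod{11}&7&\text{\cite{AOS}}\\
17&t\equiv7\pmod{17}&9&\\
17&t\equiv16\pmod{17}&15&\text{\cite{AOS}}
\end{array}
\end{equation}
We have not found the remaining entries in the literature. The main point, however, is that there are no others. This is the analogue, for all $t$ at once, of the theorem of Ahlgren and Boylan \cite{AB} on the partition function.

\smallskip\noindent
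The function $M(t,n)$ behaves differently. Let $p$ be odd, and let $w\equiv1-2t\pmod p$ with $1\leq w\leq p$. Then $p\mid M(t,pn+b)$ for all $n$ provided that
\begin{equation}\label{crit}
\left(\frac{j^2+8b}{p}\right)=-1\qquad\text{for all positive }j\in\{w,w-2,w-4,\dots\}.
\end{equation}
This extends \cite[Theorem 8.1]{AAT} to every odd prime. It also accounts for every congruence which, like those, holds for a whole residue class of $t$. For a single $t$ we prove the converse apart from finitely many explicit pairs $(p,t)$ (cf. Theorem \ref{thmM}).

\smallskip\noindent
The use of filtrations to exclude congruences goes back to Kiming and Olsson \cite{KO} and to \cite{AB}. There one has a single form of a single weight, whereas $U_t$ mixes the weights $0,2,\dots,2t$ and has denominators divisible by $p$ once $2t+1\geq p$. Section 2 collects formulas, and Section 3 treats $M(t,n)$. Section 4 turns a congruence into linear relations among character sums. Section 5 reduces $t$ modulo $p$, and Section 6 solves the relations by means of a Pell-type equation. The list is assembled in Section 7, and we end with what remains open.

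\section{Preparing the ground}

\noindent
Both sequences are governed by the odd polynomial
$$P_t(r):=\frac{r\prod_{i=1}^{t-1}(r^2-(2i-1)^2)}{4^{t-1}(2t-1)!}=\binom{k}{2t-1}+\binom{k-1}{2t-1},\qquad k=\frac{r+2t-1}2.$$
The single sum in \cite[Corollary 4.1]{AAT} expands as
$$V_t=\sum_{k\geq1}\frac{(-1)^{k-1}(1+q^k)q^{\binom k2+tk}}{(1-q^k)^{2t}}=\sum_{k,i\geq1}(-1)^{k-1}P_t(2i-1)q^{k(k+2i-1)/2}.$$
Let $d$ be the odd one of the factors $k$ and $k+2i-1$. Then
\begin{equation}\label{Mform}
M(t,n)=\sum_{d\mid n,\ d\text{ odd}}P_t\Big(\frac{2n}d-d\Big).
\end{equation}

\noindent
Put $\psi=q^{1/8}(q;q)_\infty^3$ and $(q;q)_\infty^{-3}=\sum c(k)q^k$. For an odd polynomial $R$, define
$$\U[R]:=\frac1\psi\sum_{r>0\text{ odd}}(-1)^{\frac{r-1}2}R(r)q^{r^2/8}=:\sum_{n,r}C(n,r)R(r)q^n .$$
Modulo $p$, this depends only on the values of $R$ modulo $p$. Jacobi's identity says $\U[r]=1$, and \cite[Corollary 2]{AR} says $U_t=(-1)^t\U[P_{t+1}]$. In particular
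\begin{equation}\label{start}
U_t=q^{\binom{t+1}2}\big(1-(2t+3)q^{t+1}+(t+1)(2t+5)q^{2t+3}+O(q^{3t+6})\big)\sum_{k\geq0}c(k)q^k .
\end{equation}
The values $c(0),\dots,c(14)$ are
$$1,\,3,\,9,\,22,\,51,\,108,\,221,\,429,\,810,\,1479,\,2640,\,4599,\,7868,\,13209,\,21843,$$
and $c(19)=221910$.

\smallskip\noindent
Write $\theta=q\frac{d}{dq}$ and $D=8\theta$. Since $D\psi=E_2\psi$, the series $F_k:=\U[r^{2k+1}]=D^k\psi/\psi$ is quasi-modular of weight $2k$. With $y=2\sinh(z/2)$, the triple product reads
\begin{equation}\label{gen}
\vartheta(z):=\U[2\sinh(rz/2)]=\sum_{t\geq0}(-1)^tU_ty^{2t+1},\qquad\frac{y}{\vartheta(z)}=\sum_{t\geq0}V_ty^{2t}.
\end{equation}

\noindent
We need two classical families of polynomials. The Dickson polynomials are defined by $T_\mu(x+B/x,B)=x^\mu+(B/x)^\mu$, so that
$$T_\mu(r,B)=r^\mu-\mu Br^{\mu-2}+\tfrac{\mu(\mu-3)}2B^2r^{\mu-4}-\tfrac{\mu(\mu-4)(\mu-5)}6B^3r^{\mu-6}+\cdots.$$
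Next, let $e_i(h)$ be the $i$th elementary symmetric function of the squares of the positive numbers among $h-2,h-4,\dots$. From $e_i(h+2)=e_i(h)+h^2e_{i-1}(h)$ we get
\begin{equation}\label{central}
e_1=\binom h3,\qquad e_2=\binom h5\frac{5h+2}3,\qquad e_3=\binom h7\frac{35h^2+42h+16}9.
\end{equation}

\begin{lemma}\label{lucas}
Let $p$ be an odd prime, $2t-1=pu+v$ with $0\leq v<p$, and $w=p-v$. Let $J$ be the set of residues of the nonzero integers among $-w,-w+2,\dots,w$. On a residue class modulo $p$ in $\Z_p$, the function $P_t$ vanishes identically modulo $p$ if and only if the class is not in $J$. If $u\geq1$, then $P_t$ is not constant modulo $p$ on any class in $J$.
\end{lemma}
\begin{proof}
Write $k=pk_1+k_0$ with $0\leq k_0<p$, so that $r\equiv2k_0-v$. Lucas' theorem gives
\begin{equation}\label{digits}
P_t(r)\equiv\binom{k_1}u\binom{k_0}v\frac{r}{k_0}\quad(k_0\neq0),\qquad
P_t(r)\equiv\binom{k_1}u\binom0v+(-1)^v\binom{k_1-1}u\quad(k_0=0).
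\end{equation}
The classes $k_0=v,v+1,\dots,p-1,0$ correspond to $r\equiv-w,-w+2,\dots,w$. Both claims follow on letting $k_1$ vary.
\end{proof}

\noindent
Modulo $p$, the operator $\pi_b:=1-(\theta-b)^{p-1}$ keeps exactly the terms $q^n$ with $n\equiv b$. So we are asking when $\pi_bU_t$ or $\pi_bV_t$ vanishes modulo $p$.

\smallskip\noindent
We use a theorem of Katz \cite{Katz}. Let $p\geq5$ and $\alpha\in\Z_p^\times$. If a finite sum $f=\sum f_k$ of modular forms of weights $k$ over $\mathbb{Q}_p$ lies in $\Z_p[[q]]$, then so does $\langle\alpha\rangle f:=\sum\alpha^kf_k$. This extends to quasi-modular forms, because $E_2$ is a $p$-adic limit of modular forms whose weights tend to $2$ \cite{Serre}. Hence $\langle\alpha\rangle$ preserves congruences. Moreover
\begin{equation}\label{diamond}
\langle\alpha\rangle\pi_b\equiv\pi_{b/\alpha^2}\langle\alpha\rangle\pmod p,\qquad\langle\alpha\rangle\U[R]=\U[R(\alpha r)/\alpha].
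\end{equation}

\begin{lemma}\label{zero}
For $p\geq5$ and $t\geq1$, neither $\pi_0U_t$ nor $\pi_0V_t$ vanishes modulo $p$.
\end{lemma}
\begin{proof}
Otherwise, by \eqref{diamond}, every $\langle\alpha\rangle U_t$ or every $\langle\alpha\rangle V_t$ has constant term divisible by $p$. The constant term of $\langle\alpha\rangle U_t$ is $\pm P_{t+1}(\alpha)/\alpha$, which is a unit for some $\alpha$ by Lemma \ref{lucas}. By \eqref{gen}, the constant term of $\langle3\rangle V_t$ is the coefficient of $y^{2t}$ in $3y/(3y+y^3)$, namely $(-1/3)^t$.
\end{proof}

\section{Congruences for $M(t,n)$}

\noindent
Part (i) below is the term-by-term argument of \cite{AAT}, carried out for all primes.

\begin{theorem}\label{thmM}
Let $p$ be an odd prime and $t\geq1$.

\noindent
(i) If \eqref{crit} holds, then $p\mid M(t,pn+b)$ for all $n\geq0$.

\noindent
(ii) The converse holds, except possibly when $p<2300$, the order of $2$ modulo $p$ is odd, and $p/4<t<p/2$, all at once.

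\noindent
In particular, \eqref{crit} is necessary and sufficient for the congruence to hold for all $t$ in a given class modulo $p$. There is no such congruence for $p=2$.
\end{theorem}
\begin{proof}
(i) If $n\equiv b$ and $r=2n/d-d$, then $r^2+8b\equiv(2n/d+d)^2$. So $r\notin J$, and every term of \eqref{Mform} vanishes modulo $p$.

\smallskip\noindent
(ii) For $t\geq2$ the series $V_t$ begins with the coefficients $1$, $2t+1$, $t(2t+3)$, and $V_1$ begins with $1,3,4$. This settles $p=2$ and $p=3$. Let $p\geq5$, and suppose that the congruence holds while \eqref{crit} fails. By Lemma \ref{zero}, $b\not\equiv0$.

\smallskip\noindent
Modulo $p$, the function $P=P_t$ has some period $p^s$. Let $x,x'\in\Z_p^\times$ with $xx'\equiv b\pmod p$. By Dirichlet's theorem, choose distinct odd primes $\ell_1\equiv x$, $\ell_2\equiv x'$ and $\ell\equiv xx'$ modulo $p^s$. Then \eqref{Mform} gives
\begin{equation}\label{pair}
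0\equiv M(t,\ell_1\ell_2)-M(t,\ell)\equiv P(2x'-x)+P(2x-x')\pmod p .
\end{equation}
Since \eqref{crit} fails, we can choose $x,x'$ so that $2x'-x$ lies in a class of $J$. Replacing $(x,x')$ by $(x+p\lambda,x'+2p\lambda)$ fixes $2x-x'$ and adds $3p\lambda$ to $2x'-x$. So $P$ is constant on that class, and Lemma \ref{lucas} forces $v=2t-1<p$. Thus $t<p/2$, and $P$ is a polynomial over $\F$.

\smallskip\noindent
The function $f(x)=P(2b/x-x)$ on $\F^\times$ is now nonzero and odd, and \eqref{pair} says $f(2x)=f(x)$. Therefore the order $\kappa$ of $2$ is odd, and $\kappa\geq3$.

\smallskip\noindent
Suppose $t\leq p/4$. Then $2v\leq p-2$, so $f(2x)=f(x)$ is an identity of Laurent polynomials. Every exponent in $f$ is therefore a multiple of $\kappa$. So $\kappa\mid v$, and $x^{v-2}$, $x^{v-4}$ do not occur. The case $v=3$ would need $p=7$, so $v\geq5$ and $p\geq13$. The top three coefficients of $P$ are thus proportional to those of $T_v(r,-2b)$:
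$$e_1(v)=-2bv,\qquad e_2(v)=2b^2v(v-3).$$
Eliminating $b$ by \eqref{central} gives $5(v-1)(v-2)=(v-4)(5v+2)$, that is, $p\mid v+6$. This is impossible, since $v+6<p$.

\smallskip\noindent
Suppose finally that $p/4<t<p/2$ and $p>2300$. Put $W=w/2<(p+2)/4$, and let $s(x)$ be the residue of $b/x-x/2$ of least absolute value. The set where $f\neq0$ is $\{x:1\leq|s(x)|\leq W\}$. It is nonempty and stable under $x\mapsto2x$. If $W<p/9$, the congruence $5s(2x)\equiv2s(x)+2s(4x)$ is an equality on this set, which is absurd when $|s(2x)|$ is maximal.

\smallskip\noindent
If $W\geq p/9$, put $W'=\frac{p-1}2-W$, so that $(W+1)W'\geq7p^2/162$. Let $\phi_1,\phi_2$ be the tent functions of height $1$ on $\F$ with centres $0$, $\frac{p+1}2$ and half-widths $W+1$, $W'$. Their means are $(W+1)/p$ and $W'/p$. For each of them, the absolute values of the Fourier coefficients sum to $1$. Every nontrivial combination of $s(x)$ and $s(2x)$ has the form $\alpha x+\beta/x$ with $(\alpha,\beta)\neq(0,0)$. So Weil's bound $2\sqrt p$ for Kloosterman sums \cite{Weil} gives
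$$\sum_{x\neq0}\phi_1(s(x))\phi_2(s(2x))\geq\frac{7(p-1)}{162}-2\sqrt p>2 .$$
But a nonzero term has $|s(x)|\leq W<|s(2x)|$. This forces $s(x)=0$, which happens at most twice.
\end{proof}

\begin{example}
If $p\mid t$, then $w=1$ and exactly $\frac{p-1}2$ residues $b$ occur. For instance, $11\mid M(11s,11n+b)$ for $b=2,5,7,8,9$. Modulo $7$, the families missing from \cite[Theorem 8.1]{AAT} are $t\equiv0$ with $b=2,4,5$, and $t\equiv6$ with $b=4$.
\end{example}

\section{Quasi-modular forms modulo $p$}

\noindent
In Sections 4 to 6 we fix a prime $p\geq11$ and a residue $b\not\equiv0$, and put
$$m=\tfrac{p-1}2,\qquad a=8b,\qquad\Delta=r^2-a .$$
Identities between $p$-integral series are read modulo $p$. Note that $\pi_b=-\sum_{j=1}^{p-1}b^{-j}\theta^j$.

\smallskip\noindent
We recall the theory of Serre and Swinnerton-Dyer \cite{Serre,SwD}. The ring $\M\subset\F[[q]]$ of reductions of level one modular forms is the domain $\F[E_4,E_6]/(E_{p-1}-1)$. It is graded by the weight modulo $p-1$, and it contains $E_2=E_{p+1}$. As polynomials in $E_4$ and $E_6$, the forms $E_{p-1}$ and $E_{p+1}$ are coprime. The \emph{filtration} $\omega(f)$ is the least $k$ such that $f$ is a sum of forms of weight at most $k$. For $f\neq0$,
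\begin{equation}\label{filt}
\omega(E_2f)=\omega(f)+p+1,\qquad\omega(\theta f)\leq\omega(f)+p+1,\text{ with equality if }p\nmid\omega(f).
\end{equation}
Write $\M_{<k}=\{f\in\M:\omega(f)<k(p+1)\}$. A $p$-integral polynomial of weight $2k$ in $E_2,E_4,E_6$ lies in $\gamma E_2^k+\M_{<k}$, where $\gamma$ is its coefficient of $E_2^k$.

\smallskip\noindent
On such polynomials, $\delta=12\,\partial/\partial E_2$ satisfies $(\delta\theta-\theta\delta)f=kf$ in weight $k$. Put $F_k^-=\psi D^k\psi^{-1}$. From $F_{k+1}=(D+E_2)F_k$ and $F^-_{k+1}=(D-E_2)F_k^-$ we get
\begin{equation}\label{delta}
\delta F_k=4k(2k+1)F_{k-1},\qquad\delta F^-_k=4k(2k-5)F^-_{k-1}.
\end{equation}
So the coefficients of $E_2^k$ in $F_k$ and $F_k^-$ are $\prod_{i=1}^k\frac{2i+1}3$ and $\prod_{i=1}^k\frac{2i-5}3$. Modulo $p$, the polynomial $F^-_{m+3}$ is free of $E_2$, so it has filtration at most $p+5$. It follows that
\begin{equation}\label{Fminus}
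F^-_{m+2}\in\F^\times E_2^{m+2}+\M_{<m+2},\qquad F_e^-\in\M_{<m+2}\quad(0\leq e<p,\ e\neq m+2).
\end{equation}

\begin{lemma}\label{top}
Suppose $\pi_b(f_1+\cdots+f_K)=0$, where $K\leq m$, $f_1\in\F E_2$, and $f_k$ is a modular form of weight $2k$ for $k\geq2$.

\noindent
(i) We have $f_1=0$, and $f_k=0$ for all $k\leq m-K$.

\noindent
(ii) If $K=m$ and $f_m$ is a cusp form, then $f_m=0$.

\noindent
(iii) If $K=m-1$, then $\theta^4f_{m-1}\in\F\,\theta E_4$.
\end{lemma}
\begin{proof}
The terms $\theta^jf_k$ with $1\leq j\leq p-1$ satisfy a linear relation with nonzero coefficients. So no single term can have larger filtration than all the others.

\smallskip\noindent
Let $k\geq2$. For $j\leq p-2k$ we have $\omega(\theta^jf_k)\leq2k+j(p+1)$, with equality if $f_k\neq0$ and $k<m$. At $j=p-2k$ this bound is $p(p+1-2k)$. Since $\delta\theta^jf_k=j(2k+j-1)\theta^{j-1}f_k$, the series $\theta^{p+1-2k}f_k$ is modular of weight $2p+2-2k$. Hence $\omega(\theta^jf_k)\leq2kp$ for $p-2k<j\leq p-1$.

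\smallskip\noindent
(i) As $\omega(\theta^jE_2)=(j+1)(p+1)$, the term $\theta^{p-1}f_1$ would dominate unless $f_1=0$. If $k$ is least with $f_k\neq0$ and $k\leq m-K$, then $p+1-2k>2K$, and $\theta^{p-2k}f_k$ dominates.

\smallskip\noindent
(ii) If $\omega(\theta^2f_m)=p+3$, then $\theta^{p-1}f_m$ has filtration $p(p-1)$ and dominates. So $\theta^2f_m$ is a cusp form of weight $4$, hence zero. Then $\theta f_m=0$, and $f_m=0$ by \eqref{filt}.

\smallskip\noindent
(iii) Only $\theta^{p-4}f_2$ and $\theta^{p-1}f_{m-1}$ can reach filtration $p(p-3)$. Thus $\omega(\theta^{p-5}g)<p(p-3)$ for some $g=\theta^4f_{m-1}-\gamma\theta E_4$. The form $g$ has weight $p+5$, so \eqref{filt} forces $\omega(g)<p+5$. Then $g$ is a cusp form of weight $6$, hence zero.
\end{proof}

\noindent
To apply this lemma we split $\U[R]$ into modular pieces. Let $g_k(r,B)=\sum_{i=1}^kg_{k,i}r^{2i+1}B^{k-i}$ be determined by $g_k''=T_{2k-1}(r,B)$, with derivatives taken in $r$. Over $\mathbb Q$, put
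$$\xi_k:=\sum_{n,r}C(n,r)g_k(r,2n)q^n=\sum_{i=1}^kg_{k,i}(2\theta)^{k-i}F_i .$$
Up to scaling, these are the development coefficients \cite[\S3]{EZ} of the Jacobi form $\vartheta$.

\begin{lemma}\label{xi}
We have $\xi_1=E_2/6$. For $k\geq2$, $\xi_k$ is a modular form of weight $2k$ with constant term $\frac1{2k(2k+1)}$. It is $p$-integral for $k<m$, and $\xi_m$ is $p$-integral apart from its constant term. If $R$ is odd and $R''=\sum_{k\leq m}\alpha_kT_{2k-1}(r,2b)$ with $\alpha_k\in\Z_p$, then $\U[R]$ and $\sum\alpha_k\xi_k$ have congruent coefficients at all $n\equiv b$.
\end{lemma}
\begin{proof}
The coefficients of $T_{2k-1}$ give $2(i+1)(2i+3)g_{k,i+1}=-(k-i)(k+i-1)g_{k,i}$. By \eqref{delta}, this says that $\delta\xi_k=0$ for $k\geq2$. For $k\leq m$, the only $g_{k,i}$ that is not $p$-integral is $g_{m,m}=\frac1{p(p-1)}$, and $F_m=\U[r^p]\equiv1$. Finally, $R-\sum\alpha_kg_k(r,2b)$ is a multiple of $r$, and $g_k(r,2n)\equiv g_k(r,2b)$ for $n\equiv b$.
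\end{proof}

\begin{lemma}\label{three}
If $\theta^4\xi_{m-1}\in\F\,\theta E_4$, then $p\in\{11,13,17\}$.
\end{lemma}
\begin{proof}
Write $r=x+B/x$ and $d=r^2-4B=(x-B/x)^2$. In characteristic $p$,
$$2B^4T_{p-4}=r^p(r^4-4Br^2+2B^2)-r(r^2-2B)d^{m+1}.$$
Hence $60B^4g_{m-1}$ and $r^p(r^6-10Br^4+30B^2r^2)-rd^{m+3}$ have the same second derivative. They can differ only in the terms $B^3r^p$ and $B^{m+3}r$, which contribute nothing to the sums defining $\xi_k$, as $\U[r]=1$. Also $r^7-10Br^5+30B^2r^3=42g_3+10Bg_2$. Putting $B=2n$, we obtain
$$960\,\theta^4\xi_{m-1}=E_6+\theta E_4-(q;q)_\infty^3\sum_{k\geq0}c(k)(1-8k)^{m+3}q^k .$$
So the hypothesis gives
$$\sum_{k\geq0}c(k)(1-8k)^{m+3}q^k=\Big(E_6+\frac{\gamma}{240}\theta E_4\Big)\sum_{k\geq0}c(k)q^k$$
for some $\gamma\in\F$. With $\epsilon_i=\left(\frac{-i}p\right)$, the coefficients of $q,q^2,q^3$ yield
$$\gamma=501-1029\epsilon_7,\qquad21\gamma=18135-30375\epsilon_{15},\qquad147\gamma=177386-267674\epsilon_{23}.$$
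For $(\epsilon_7,\epsilon_{15})=(1,1),(1,-1),(-1,1),(-1,-1)$, the first two equations show that $p$ divides, respectively,
$$2^7\cdot3^2,\qquad2\cdot3^2\cdot7\cdot11\cdot43,\qquad2\cdot3^2\cdot5\cdot17\cdot29,\qquad2^2\cdot3^2\cdot5\cdot7\cdot13 .$$
For $p=29$ we have $\epsilon_7=1$, the wrong sign. For $p=43$ the third equation reads $-1=11+\epsilon_{23}$, which is false.
\end{proof}

\begin{proposition}\label{moments}
Let $R\in\F[r]$ be odd of degree $p-\nu$, where $2\leq\nu\leq p-3$, and suppose $\pi_b\U[R]=0$. Put $\lambda_i=\sum_{r\in\F^\times}R(r)\Delta^{m-2}r^i$. Then $\lambda_1=0$, and for odd $i$ with $3\leq i<\nu$,
\begin{equation}\label{rec}
(i-1)(i-2)\lambda_{i+2}-a(2i^2-4i-1)\lambda_i+a^2i(i-1)\lambda_{i-2}=0 .
\end{equation}
If $\nu=2$, then $p\in\{11,13,17\}$.
\end{proposition}
\begin{proof}
Apply Lemmas \ref{xi} and \ref{top} with $K=m-\nu/2$. The last claim follows from Lemma \ref{top}(iii) and Lemma \ref{three}. Part (i) gives $\alpha_k=0$ for $k\leq\nu/2$. So for odd $i<\nu$, the substitution $r=x+2b/x$ turns $r^iR''$ into a Laurent polynomial with no constant term.

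\smallskip\noindent
For a polynomial $H(r)$ of degree less than $p$, that constant term is the coefficient of $r^{p-1}$ in $H\Delta^m$, because $\binom mj(-4)^j\equiv\binom{2j}j$. A derivative has no term $r^{p-1}$, so we may integrate by parts. Thus $R\cdot(r^i\Delta^m)''$ has no term $r^{p-1}$. Its degree is less than $2p-2$, so its values on $\F$ sum to zero. It remains to note that
$$(r^i\Delta^m)''=\Delta^{m-2}\big((i-1)(i-2)r^{i+2}-a(2i^2-4i-1)r^i+a^2i(i-1)r^{i-2}\big).\qedhere$$
\end{proof}

\noindent
For $t\geq m$, the polynomial $P_{t+1}$ has $p$ in its denominator. To handle this, put
$$L(r)=\frac{r^p-r}p,\qquad Y=\frac{E_{p-1}-1}p\equiv-2\sum_{n\geq1}\sigma_{p-2}(n)q^n .$$
Comparing coefficients shows that
\begin{equation}\label{Y}
12\,\theta Y=E_2-E_2^p,\qquad12(Y-Y^p)=\theta^{p-2}E_2 .
\end{equation}

\begin{lemma}\label{level}
We have $\U[L]\in Y+\F^\times E_2^m+\M_{<m}$. Let $1\leq s\leq m$. Let $S,R_1\in\Z_p[r]$, with $R_1$ odd and $S=\sigma r^{2s}+\cdots$ even of degree at most $2s$. Then, with $\kappa_s\in\F^\times$ depending only on $s$,
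$$\U[LS+R_1]\in Y\,\U[rS]+\kappa_s\sigma E_2^{p+s-1}+\M_{<p+s-1}.$$
\end{lemma}
\begin{proof}
We have $\U[L]=Y+F$, where $F=(F_m-E_{p-1})/p$ has a $p$-integral expansion. By \eqref{filt}, a nonzero polynomial of weight $p-1$ over $\F$ has a nonzero expansion. So $F$ is a $p$-integral polynomial. Its coefficient of $E_2^m$ is the unit $p^{-1}\prod_{i=1}^m\frac{2i+1}3$. Next,
$$\U[Lr^{2i}]=\frac{D^i(\psi(Y+F))}\psi=YF_i+i\,(DY)F_{i-1}+\sum_{j\geq2}\binom ij(D^jY)F_{i-j}+(D+E_2)^iF .$$
Let $1\leq i\leq m$. By \eqref{Y}, the second term lies in $\F^\times E_2^{p+i-1}+\M_{<p+i-1}$, and the later terms have filtration at most $(m+i)(p+1)$. Lastly $\U[R_1]\in\M_{<m}$, since $R_1$ may be reduced modulo $r^p-r$.
\end{proof}

\noindent
For $m\leq t<p$, the numerator of $P_{t+1}$ is divisible by $r^p-r$ modulo $p$, and its denominator contains $p$ exactly once. Thus, up to a unit,
\begin{equation}\label{PLS}
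P_{t+1}=LS+R_1,\qquad S\text{ even and monic of degree }2(t-m),\quad R_1\in\Z_p[r].
\end{equation}

\section{Reducing $t$ modulo $p$}

\noindent
The series $\vartheta$ is the $p$-adic sigma function of Mazur and Tate \cite{MT} on the Tate curve. We use its relation to the division polynomials to strip off the higher digits of $t$.

\smallskip\noindent
Take a point at infinity on the affine curve with coordinate ring $\M$. Extend its valuation to a real valuation $-\ord$ on $\F((q))$, scaled so that $\max(\frac14\ord E_4,\frac16\ord E_6)=1$. Thus $\ord$ measures the order of a pole. We have $\ord f\leq\omega(f)$ on $\M$. Since $E_{p-1}$ and $E_{p+1}$ are coprime, $\ord E_2=p+1$. By \eqref{Y}, $\ord Y<p$. Hence \eqref{PLS} and Lemma \ref{level} give
\begin{equation}\label{orders}
\ord U_t=t(p+1)\quad(0\leq t\leq m),\qquad\ord U_t=(m+t)(p+1)\quad(m<t<p).
\end{equation}
A nonzero series $g$ that is integral over $\M$ is either constant or has a pole at infinity. So $\ord g\geq0$ for at least one such valuation.

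\begin{lemma}\label{frob}
There are $\Phi_s\in\F[[q]]$ such that $U_t=\sum_{0\leq i\leq t/p}U_i^{p^2}\Phi_{t-pi}$ for all $t\geq0$. Both $\Phi_s$ and $\pi_b\Phi_s$ are integral over $\M$, and have order at most $4ps+p^2+p$.
\end{lemma}
\begin{proof}
The function $\vartheta$ is $e^{E_2z^2/24}$ times the Weierstrass sigma function. So the classical multiplication formulas read
$$\vartheta(pz)=\vartheta(z)^{p^2}\Psi(\wp(z)),\qquad\wp(pz)\Psi(\wp(z))^2=\Xi(\wp(z)).$$
Here $\Psi$ and $\Xi$ are polynomials over $\Z[\frac16,E_4,E_6]$. They are homogeneous of weights $p^2-1$ and $2p^2$ when $\wp$ has weight $2$, and $\Xi$ is monic. Also $y^2\wp=1+\sum_{n\geq1}\beta_ny^{2n}$ with $\beta_n\in\Z[\frac16][[q]]$.

\smallskip\noindent
Modulo $p$, the substitution $z\mapsto pz$ is $y\mapsto y^p$. Thus $\Psi(\wp)$ and $\Xi(\wp)$ are series in $y^p$. Differentiating in $y$ shows that $\Psi$ and $\Xi$ are polynomials in $\wp^p$. Comparing leading terms gives $\Psi=\sum_{j=0}^m\rho_j\wp^{p(m-j)}$, where $\rho_0=1$ and $\rho_j$ has weight $2pj+p-1$.

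\smallskip\noindent
Now rename $y^p$ as $y$, and put $X=1+\sum\beta_n^py^{2n}$. The two formulas become
\begin{align*}
\sum_t(-1)^tU_ty^{2t}&=\Big(\sum_i(-1)^iU_i^{p^2}y^{2pi}\Big)\sum_{j=0}^m\rho_jy^{2j}X^{m-j},\\
1+\sum_n\beta_ny^{2n}&=X+\sum_{j\geq1}v_jy^{2j}X^{1-j},\qquad v_j\in\M,\quad\omega(v_j)\leq4pj .
\end{align*}
The second expresses $\beta_n-\beta_n^p$ by the $v_j$ and the earlier $\beta_i^p$. By induction, $\beta_n$ is integral over $\M$ and $\ord\beta_n\leq4n$.

\smallskip\noindent
Let $(-1)^s\Phi_s$ be the coefficient of $y^{2s}$ in $\sum\rho_jy^{2j}X^{m-j}$. It is a sum of terms $\rho_jh_j^p$ with $\ord h_j\leq4(s-j)$. The operator $\pi_b$ commutes with multiplication by $p$th powers, and $\omega(\pi_b\rho_j)\leq2pj+p^2+p$. The claims follow.
\end{proof}

\begin{proposition}\label{reduce}
Let $t\geq1$ and $\pi_bU_t=0$. Then $p\nmid t$, and $\pi_bU_{t_0}=0$ for the least residue $t_0$ of $t$ modulo $p$.
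\end{proposition}
\begin{proof}
Write $t=pI+t_0$ with $0\leq t_0\leq p$. Suppose that $\ord U_i$ grows by at least $10$ at each step up to $i=I$. Then for $i<I$, both $U_i^{p^2}\Phi_{t-pi}$ and $U_i^{p^2}\pi_b\Phi_{t-pi}$ have order at most
\begin{equation}\label{small}
p^2\ord U_I-10(I-i)p^2+4(I-i+1)p^2+p^2+p<p^2\ord U_I .
\end{equation}
For $t_0<p$ we have $\Phi_{t_0}=U_{t_0}$, so $\ord U_t=p^2\ord U_I+\ord U_{t_0}$. Together with \eqref{orders}, this proves by induction that every step is at least $10$.

\smallskip\noindent
Now take $1\leq t_0\leq p$. As $\pi_b$ kills $p$th powers, $\pi_b\Phi_{t_0}=\pi_bU_{t_0}$, and
$$\pi_bU_t=U_I^{p^2}\pi_bU_{t_0}+\sum_{i<I}U_i^{p^2}\pi_b\Phi_{t-pi}.$$
If $\pi_bU_{t_0}\neq0$, choose the valuation so that its order is nonnegative. By \eqref{small} the first term dominates, so $\pi_bU_t\neq0$.

\smallskip\noindent
It remains to show that $\pi_bU_p\neq0$. By \eqref{digits}, on each residue class $P_{p+1}(r)$ is congruent to $r\binom{k_1}2$ or to $r\binom{k_1-1}2$. The substitution $r\mapsto(1+p)r$ adds $r/2$ to $k_1$ modulo $p$. Hence $(\langle1+p\rangle-1)^2U_p=-\U[r^3/4]=-E_2/4$. By \eqref{diamond}, $\pi_bU_p=0$ would give $\pi_bE_2=0$, against Lemma \ref{top}(i).
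\end{proof}

\section{The range $t<p$}

\begin{proposition}\label{pell}
If $1\leq t<p$ and $t\notin\{m-1,m,p-1\}$, then $\pi_bU_t\neq0$.
\end{proposition}
\begin{proof}
Suppose $\pi_bU_t=0$. Let $w$ be the least positive residue of $-1-2t$. Then $3\leq w\leq p-2$, and $w$ is even exactly when $t<m$. Define
$$N(r)=\begin{cases}r^2(r^2-2^2)(r^2-4^2)\cdots(r^2-w^2)&\text{if $w$ is even},\\(r^2-1^2)(r^2-3^2)\cdots(r^2-w^2)&\text{if $w$ is odd},\end{cases}\qquad R=\frac{r^2(r^p-r)}{N}\in\F[r].$$
Write $\deg N=\nu+2$, so that $\deg R=p-\nu$. On $\F$, the polynomial $R$ vanishes except at the nonzero roots $j$ of $N$, where $R(j)=-j^2/N'(j)$.

\smallskip\noindent
\emph{Step 1: $\pi_b\U[R]=0$, and $\lambda_{-1}=0$ if $w$ is odd.} For even $w$, $R$ is a unit multiple of $P_{t+1}$. For odd $w$, counting the roots of the numerator of $P_{t+1}$ shows that $rS\equiv R$ in \eqref{PLS}. Put $R^*=LS+R_1$. Since $L((1+p)r)\equiv L(r)-r$, applying $\langle1+p\rangle-1$ to $\pi_b\U[R^*]=0$ gives $\pi_b\U[R]=0$.

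\smallskip\noindent
Next, $\pi_b=1-(D-a)^{p-1}$. The Leibniz rule and the congruence $(x-x')^{p-1}\equiv\sum_ex^ex'^{\,p-1-e}$ give
$$0=\pi_b\U[R^*]=\U[R^*]-\sum_{e=0}^{p-1}\U\big[R^*(-\Delta)^{p-1-e}\big]F_e^- .$$
Reduce each $S(-\Delta)^{p-1-e}$ modulo $r^p-r$, and apply Lemma \ref{level} with $s=m$. The terms in $Y$ add up to $Y\pi_b\U[R]=0$. By \eqref{Fminus}, the rest lies in $\M_{<2p}$, except for a multiple of $E_2^{2p}$ coming from $e=m+2$. Its coefficient is a unit times the coefficient of $r^{p-1}$ in the reduction of $S\Delta^{m-2}$. The latter is $-\sum_{r\in\F}S(r)\Delta^{m-2}=-\lambda_{-1}$. So $\lambda_{-1}=0$.

\smallskip\noindent
\emph{Step 2: a Pell-type equation.} Summing over the nonzero roots $j$ of $N$, we can write
$$\sum_j\frac{R(j)\Delta(j)^{m-2}}{r-j}=\frac{r^2A(r)}{N(r)},\qquad A\in\F[r]\text{ even},\qquad A(j)=-\Delta(j)^{m-2}.$$
For odd $w$, the factor $r^2$ is present because the left side is even and equals $-\lambda_{-1}$ at $r=0$.

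\smallskip\noindent
At infinity the left side is $\sum_{i\text{ odd}}\lambda_ir^{-i-1}$. By Proposition \ref{moments}, $\gamma:=\lambda_3$ determines $\lambda_1,\lambda_3,\dots,\lambda_{\nu+1}$. The coefficients of $r\Delta^{-5/2}=r^{-4}+\cdots$ also satisfy \eqref{rec}, because $r\,(r^i\Delta^{-1/2})''$ has no residue. So $r^2A/N=\gamma r\Delta^{-5/2}+O(r^{-\nu-4})$, that is,
\begin{equation}\label{approx}
rA\Delta^{5/2}=\gamma N+O(r^2).
\end{equation}
We have $A\neq0$, since $\Delta(j)$ cannot vanish for two different values of $j^2$. Thus the left side of \eqref{approx} has degree at least $6$. Hence $\gamma\neq0$, $\nu\geq4$ and $\deg A=\nu-4$.

\smallskip\noindent
At each nonzero root, $A(j)^2\Delta(j)^5=\Delta(j)^p=\Delta(j)$. So $N$ divides $r^2(A^2\Delta^5-\Delta)$. Squaring \eqref{approx}, we find
$$r^2A^2\Delta^5=\gamma^2N^2+NQ+r^2\Delta,\qquad Q\in\F[r],\quad\deg Q\leq2 .$$
Taking the square root improves \eqref{approx} to $rA\Delta^{5/2}=\gamma N+Q/(2\gamma)+O(r^{2-\nu})$. Differentiate twice to get
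$$A_2\Delta^{1/2}=\gamma N''+\text{const}+O(r^{-\nu}),\qquad A_2\in\F[r].$$
Put $B=2b$ and $r=x+B/x$, so that $\Delta^{1/2}=x-B/x$. Under $x\mapsto B/x$, the left side changes sign, while $\gamma N''+\text{const}$ is fixed. These two Laurent polynomials agree at $x^i$ for $|i|<\nu$, so all those coefficients vanish. Therefore
\begin{equation}\label{dickson}
N''=(\nu+2)(\nu+1)T_\nu(r,B)+\text{const}.
\end{equation}

\smallskip\noindent
\emph{Step 3: comparing coefficients.} With $e_i=e_i(w+2)$, equation \eqref{dickson} gives
\begin{align*}
(\nu-1)e_1&=(\nu+2)(\nu+1)B&&(\nu\geq4),\\
2(\nu-2)e_2&=(\nu+2)(\nu+1)\nu B^2&&(\nu\geq6),\\
6e_3&=(\nu+2)(\nu+1)\nu B^3&&(\nu\geq8).
\end{align*}

\noindent
Let $w=\nu$ be even. By \eqref{central}, these equations become $B=\nu(\nu-1)/6$ and
$$3\nu^2+28\nu-48=0,\qquad63\nu^4+523\nu^3-1732\nu^2-1872\nu+5760=0 .$$
If $\nu\geq8$, dividing the quartic by the quadratic gives $73\nu=156$. Substituting back, $p$ divides $136080=2^4\cdot3^5\cdot5\cdot7$, which is impossible. If $\nu=6$, then $p\mid228$, so $(p,t,b)=(19,6,12)$. But $MO(6,31)=2310$ is prime to $19$. If $\nu=4$, then $A$ is a nonzero constant, so the values $\Delta(j)^2$ agree up to sign. Here $a=8$, and we would need $16\equiv\pm64$, which is false.

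\smallskip\noindent
Let $w=\nu+1$ be odd. Now $B=(\nu+3)(\nu-1)/6$, so $\nu+3\not\equiv0$. The other two equations become $3\nu+19=0$ and
$$(\nu-2)(\nu-3)\big(35(\nu+3)^2+42(\nu+3)+16\big)=35(\nu+3)^2(\nu-1)^2 .$$
If $\nu\geq8$, substituting $\nu=-19/3$ shows that $p$ divides $25200=2^4\cdot3^2\cdot5^2\cdot7$. If $\nu=6$, then $(p,t,b)=(37,33,13)$. But $MO(33,568)=429$ is prime to $37$. If $\nu=4$, then $a=14$, and $169$, $25$, $121$ must agree up to sign. So $p$ divides both $144\cdot194$ and $96\cdot146$, which is again impossible.
\end{proof}

\noindent
The middle value $t=m$ produces a sporadic congruence.

\begin{proposition}\label{middle}
We have $\pi_bU_m=0$ if and only if $p=11$ and $b\equiv7$.
\end{proposition}
\begin{proof}
Let $R=\frac r{p(p-1)}\prod_{i=1}^m(r^2-(2i-1)^2)$, a unit multiple of $P_{m+1}$. Then $R''$ is $p$-integral and $R''\equiv r^{p-2}+2r^{p-4}+\cdots$. So in Lemma \ref{xi} we have $\alpha_m=1$ and $\alpha_{m-1}\equiv2-4b$. Write $\xi_m=\frac{E_{p-1}}{p(p-1)}+G$, where $G$ is a $p$-integral cusp form. By \eqref{Y}, $\pi_bY=\pi_bE_2/(12b)$. Hence $\pi_bU_m$ is a unit multiple of
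$$\pi_b\Big(G-\frac{E_2}{12b}+\sum_{k<m}\alpha_k\xi_k\Big).$$
Suppose that this vanishes. Lemma \ref{top}(ii) gives $G=0$, so the coefficient of $q$ in $\xi_m$ is $2$ modulo $p$. That coefficient is $3g_m(1,2)-g_m(3,2)$. It equals $-268/15$ for $p=13$ and $-732/7$ for $p=17$, which excludes both primes.

\smallskip\noindent
If $b\not\equiv\frac12$, then Lemma \ref{top}(iii) and Lemma \ref{three} leave only $p=11$. If $b\equiv\frac12$, apply $\langle\frac12\rangle$ and take the coefficient of $q^2$. By \eqref{diamond},
$$9P_{m+1}(\tfrac12)-3P_{m+1}(\tfrac32)\equiv0 .$$
For a unit $r$, \eqref{digits} gives $P_{m+1}(r)\equiv2k_1=(r+p-2k_0)/p$, where $k_0$ is the least residue of $r/2$. So the two values are $-\frac12,\frac12$ if $p\equiv1\pmod4$, and $\frac12,-\frac12$ otherwise. The left side is then $\mp6$, a contradiction.

\smallskip\noindent
Let $p=11$. By \eqref{start}, the values $MO(5,n)$ for $n=15,\dots,25$ are
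$$1,\,3,\,9,\,0,\,7,\,9,\,10,\,5,\,0,\,5,\,8\pmod{11},$$
and $MO(5,34)=70083\equiv2$. So only $b\equiv7$ is possible.

\smallskip\noindent
For $b=7$ we have $R''\equiv r^9+2r^7+r^5+7r^3+9r$, which gives $(\alpha_1,\dots,\alpha_5)\equiv(4,6,4,7,1)$. There are no cusp forms of weight at most $10$, so $\xi_k=\frac{E_{2k}}{2k(2k+1)}$ for $k\leq5$. Thus, for $n\equiv7$, $MO(5,n)$ is a unit multiple of
$$6\sigma_1(n)+6\sigma_3(n)+7\sigma_5(n)+10\sigma_7(n)+2\sigma_9(n).$$
As in \cite[Lemma 8.2]{AAT}, pairing complementary divisors gives $\sigma_{10-i}(n)\equiv n^{-i}\sigma_i(n)$. Here this means $\sigma_9\equiv8\sigma_1$, $\sigma_7\equiv6\sigma_3$ and $\sigma_5\equiv0$. The sum becomes $22\sigma_1+66\sigma_3\equiv0$.
\end{proof}

\section{Congruences for MacMahon's sums}

\begin{theorem}\label{main}
Let $t\geq1$ and let $p$ be a prime. Then $p\mid MO(t,pn+b)$ for all $n\geq0$ if and only if $(p,t,b)$ appears in \eqref{list}.
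\end{theorem}
\begin{proof}
For $p=2$ there is nothing, since $U_t$ begins with the coefficients $1,3$.

\smallskip\noindent
Let $p=3$. Then $(q;q)_\infty^3$ is a series in $q^3$, so we may replace $U_t$ by $\sum\pm P_{t+1}(r)q^{(r^2-1)/8}$. The exponent is $1$ modulo $3$ if $3\mid r$, and $0$ otherwise. By Lemma \ref{lucas}, terms with $3\nmid r$ always survive, and terms with $3\mid r$ survive exactly when $t\equiv1$.

\smallskip\noindent
Let $p=5$ or $7$. If $t\geq p-1$, the first $p$ coefficients of $U_t$ are $c(0),\dots,c(p-1)$, and none is divisible by $p$. For $t=1,\dots,5$, the first seven coefficients are
\begin{gather*}
(1,3,4,7,6,12,8),\qquad(1,3,9,15,30,45,67),\qquad(1,3,9,22,42,81,140),\\
(1,3,9,22,51,97,188),\qquad(1,3,9,22,51,108,208).
\end{gather*}
Together with $MO(1,11)=12$, they leave only the four listed congruences. These are proved in \cite[Section 8]{AAT}.

\smallskip\noindent
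Let $p\geq11$. By Lemma \ref{zero} and Propositions \ref{reduce} and \ref{pell}, a congruence requires $b\not\equiv0$ and $t\equiv m-1$, $m$ or $p-1\pmod p$.

\smallskip\noindent
If $t\equiv m$, Propositions \ref{reduce} and \ref{middle} leave only $p=11$ and $b\equiv7$, and the congruence holds for $t=5$. For $t=16,27,\dots$ it fails. Indeed, $n=\binom{t+1}2+14$ is $7$ modulo $11$, and $MO(t,n)=c(14)\equiv8$.

\smallskip\noindent
Finally let $t\equiv p-1$ or $t\equiv m-1$, and put $w=1$ or $w=2$ respectively. By Lemma \ref{lucas}, $P_{t+1}$ is supported on $r\equiv\pm w$ modulo $p$. So $U_t$ is $\sum c(k)q^k$ times a nonzero series whose exponents are all congruent to $(w^2-1)/8$; for $w=1$ this observation is in \cite{AOS}. Hence $\pi_bU_t=0$ if and only if
\begin{equation}\label{ccong}
p\mid c(pk+\beta)\text{ for all }k,\qquad\text{where }\beta\equiv b-(w^2-1)/8 .
\end{equation}
The congruences \eqref{ccong} were classified by Boylan \cite{Boy}, and the answer also follows from Section 4. If \eqref{ccong} holds, then $\pi_{b'}U_{m-1}=0$ for $b'=\beta+\frac38$, and $b'\not\equiv0$ by Lemma \ref{zero}. Apply Proposition \ref{moments} to $R=P_m$, which has degree $p-2$ and is supported on $\pm2$. We get $p\in\{11,13,17\}$, and $\lambda_1=0$ gives $8b'\equiv4$, that is, $8\beta\equiv1$. The prime $13$ is excluded by $c(5)=108$.

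\smallskip\noindent
The congruences $11\mid c(11k+7)$ and $17\mid c(17k+15)$ do hold; see \cite{Gor} and \cite[Section 4]{AOS}. They give $b\equiv w^2/8$, which accounts for the four remaining rows of \eqref{list}.
\end{proof}

\section{Conclusion}

\noindent
For MacMahon's own sums, the question of congruences modulo $p$ on progressions of difference $p$ is now closed. Each infinite family comes from three-coloured partitions, and five congruences are sporadic.

\smallskip\noindent
For $M(t,n)$ we fall short in one respect. We have not shown that \eqref{crit} is necessary for the finitely many pairs $(p,t)$ left out of Theorem \ref{thmM}(ii). By \eqref{pair}, an exception would require $P_t(2b/x-x)$ to be a nonzero function on $\F^\times$ that is invariant under $x\mapsto2x$. This is a finite check, which we have not carried out. We expect that it produces no exception.

\smallskip\noindent
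It would also be interesting to know which entries of \eqref{list} lift to congruences modulo higher powers of $p$ on progressions of prime power difference.

\begin{thebibliography}{99}

\bibitem{AB} S. Ahlgren, M. Boylan, \emph{Arithmetic properties of the partition function}, Invent. Math. 153 (2003), 487--502.

\bibitem{AAT} T. Amdeberhan, G. E. Andrews, R. Tauraso, \emph{Extensions of MacMahon's sums of divisors}, arXiv:2309.03191.

\bibitem{AAT2} T. Amdeberhan, G. E. Andrews, R. Tauraso, \emph{Further study on MacMahon-type sums of divisors}, arXiv:2409.20400.

\bibitem{AOS} T. Amdeberhan, K. Ono, A. Singh, \emph{MacMahon's sums-of-divisors and allied $q$-series}, Adv. Math. 452 (2024), 109820.

\bibitem{AR} G. E. Andrews, S. C. F. Rose, \emph{MacMahon's sum-of-divisors functions, Chebyshev polynomials, and quasi-modular forms}, J. Reine Angew. Math. 676 (2013), 97--103.

\bibitem{Boy} M. Boylan, \emph{Exceptional congruences for powers of the partition function}, Acta Arith. 111 (2004), 187--203.

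\bibitem{BCIP} K. Bringmann, W. Craig, J.-W. van Ittersum, B. V. Pandey, \emph{Limiting behaviour and modular completions of MacMahon-like $q$-series}, arXiv:2402.08340.

\bibitem{EZ} M. Eichler, D. Zagier, \emph{The Theory of Jacobi Forms}, Birkh\"auser, 1985.

\bibitem{Gor} B. Gordon, \emph{Ramanujan congruences for $p_{-k}\pmod{11^r}$}, Glasgow Math. J. 24 (1983), 107--123.

\bibitem{Katz} N. M. Katz, \emph{Higher congruences between modular forms}, Ann. of Math. 101 (1975), 332--367.

\bibitem{KO} I. Kiming, J. B. Olsson, \emph{Congruences like Ramanujan's for powers of the partition function}, Arch. Math. 59 (1992), 348--360.

\bibitem{Mac} P. A. MacMahon, \emph{Divisors of numbers and their continuations in the theory of partitions}, Proc. London Math. Soc. (2) 19 (1920), 75--113.

\bibitem{MT} B. Mazur, J. Tate, \emph{The $p$-adic sigma function}, Duke Math. J. 62 (1991), 663--688.

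\bibitem{MS} Y. Motomura, T. Suda, \emph{Congruences for the coefficients of MacMahon-like $q$-series}, arXiv:2607.22349.

\bibitem{ST} J. A. Sellers, R. Tauraso, \emph{Arithmetic properties of MacMahon-type sums of divisors}, Ramanujan J. 67 (2025), 37.

\bibitem{Serre} J.-P. Serre, \emph{Formes modulaires et fonctions z\^eta $p$-adiques}, Lecture Notes in Math. 350 (1973), 191--268.

\bibitem{SwD} H. P. F. Swinnerton-Dyer, \emph{On $\ell$-adic representations and congruences for coefficients of modular forms}, Lecture Notes in Math. 350 (1973), 1--55.

\bibitem{Weil} A. Weil, \emph{On some exponential sums}, Proc. Nat. Acad. Sci. USA 34 (1948), 204--207.

\end{thebibliography}

\end{document}
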